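\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\begin{document}
\title{\textbf{Light rings and critical curves of massive boson stars for arbitrary coupling and central field}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study analytically the light rings of spherical ground-state boson stars with the potential $V=\mu^2\phi^2+\Lambda\phi^4$. We use the full Einstein--Klein--Gordon equations, and all results hold for every $\mu>0$ and $\Lambda\ge0$. First, we prove that there is no light ring if the central field obeys $8\pi\phi_0^2\le1$. The number of times that a ray can cross a thin disk is then bounded by a universal constant. Then, we prove that every star with $\phi_0\ge1/2$ has at least two light rings. In general, their number is $(2\sqrt3/\pi)\ln(1+\phi_0)$, up to an error bounded independently of all parameters. Finally, we show that each unstable light ring is visible from infinity and gives its own critical curve. Thus the absence of photon rings found in numerical images of these stars holds throughout the sub-Planckian range, but fails at large central field for every coupling.
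\end{abstract}

\section{Introduction}\label{sec1}

The Event Horizon Telescope has resolved bright rings around M87* and Sgr A* \cite{EHT}, and so has made strong light bending a tool for identifying compact objects. For a black hole, the fine structure of the image is governed by unstable circular null orbits, or light rings. Rays that spiral onto such an orbit mark a critical curve on the screen. The higher-order images of a thin disk accumulate there and form the photon ring \cite{GHW}.

Horizonless objects can reproduce some of these features \cite{CP}. Among them, boson stars follow from a particularly simple field theory \cite{Kaup}, and a repulsive quartic interaction allows them to have astrophysical masses \cite{CSW}. These are known as massive boson stars. How closely they resemble black holes depends on whether they have light rings.

So far, this question has been treated numerically. Rosa, Macedo and Rubiera-Garcia imaged three stable quartic stars, none of which has a light ring \cite{Rosa}. Li, Wu, He and Jiang obtained disk images and polarized images from fitted metrics with $100\le\Lambda\le500$ and $0.06\le\phi_0\le0.18$ \cite{Li}. They found up to five bright rings but no photon ring, and proposed this absence as a way to tell the stars from black holes. On the other hand, Cunha et al. found a pair of light rings far along the unstable branch for $\Lambda=0$ \cite{Cunha}. More recently, Fan, Guo and Wang located the first light ring at $\phi_0\simeq0.316$ for one sextic potential, and related the number of disk crossings to the slope of the lapse \cite{Fan}; see also \cite{recent}.

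On the analytic side, nondegenerate light rings of horizonless objects are known to occur in pairs \cite{CBH,Hod}, but this does not decide how many pairs there are. Bors and Sta\'nczy excluded light rings for a class of isotropic fermionic fluids by a phase-plane barrier \cite{BS}. That result does not apply to a scalar field, which is anisotropic and has no equation of state. We are not aware of a proved amplitude criterion, or of a counting law, for the light rings of massive boson stars.

The aim of this paper is to supply both. We set $G=c=1$. Let $N$ be the number of radii that carry circular null orbits, and let $N_c$ be the number of critical curves seen from infinity. For every ground state with $\mu>0$ and $\Lambda\ge0$, we prove the following.
\begin{itemize}
\item[(i)] If $8\pi\phi_0^2\le1$, that is, $\phi_0\le0.1994\ldots$, then $N=0$.
\item[(ii)] If $\phi_0\ge1/2$, then $N\ge2$ and $N_c\ge1$.
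\item[(iii)] There is an absolute constant $C$ such that
\begin{equation}\label{main}
\Big|N-\frac{2\sqrt3}{\pi}\ln(1+\phi_0)\Big|\le C,\qquad
\Big|N_c-\frac{\sqrt3}{\pi}\ln(1+\phi_0)\Big|\le C .
\end{equation}
\end{itemize}
The condition in (i) says that the central field does not exceed the reduced Planck scale. It covers every configuration of \cite{Li}.

The remaining sections are arranged as follows. Section \ref{sec2} gives the field equations and some exact inequalities. Section \ref{sec3} proves (i). Section \ref{sec4} proves the statements about $N$ in (ii) and (iii). Section \ref{sec5} treats $N_c$ and compares the disk images with those of the Schwarzschild black hole. Section \ref{sec6} contains our conclusions.

\section{The solutions and basic properties of boson stars}\label{sec2}

In this section, we write the field equations in variables adapted to null orbits. The action and the ansatz are
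\begin{gather}
S=\int d^4x\sqrt{-g}\Big(\frac{R}{16\pi}-\nabla_a\Phi^*\nabla^a\Phi-V\Big),\qquad V=\mu^2|\Phi|^2+\Lambda|\Phi|^4,\\
ds^2=-A\,dt^2+B^{-1}dr^2+r^2d\Omega^2,\qquad \Phi=\phi(r)e^{i\omega t}.
\end{gather}
Put $B=1-2m/r$, $\rho=\omega^2\phi^2/A+B\phi'^2+V$ and $p_r=\rho-2V$. The equations of motion are
\begin{gather}
m'=4\pi r^2\rho,\qquad \frac{A'}{2A}=\frac{m+4\pi r^3p_r}{r^2B},\label{ein}\\
\big(r^2\sqrt{AB}\,\phi'\big)'=r^2\sqrt{A/B}\,\big(\mu^2+2\Lambda\phi^2-\omega^2/A\big)\phi ,\label{kg}
\end{gather}
and they imply
\begin{equation}\label{tov}
p_r'=-(\rho+p_r)\frac{A'}{2A}-\frac{4B\phi'^2}{r}.
\end{equation}
By a ground state we mean any smooth solution with $A,B,\phi>0$, with $B(0)=1$, $\phi(0)=\phi_0$, $\phi'(0)=0$, and with $A\to1$, $m\to M<\infty$, $\phi\to0$ at infinity. Neither uniqueness nor stability is assumed.

\subsection{Monotonicity}

We first show that $p_r\ge0$. Suppose that $p_r(r_0)<0$ with $r_0>0$. Choose $\epsilon>0$ so that $p_r(r_0)+\epsilon/r_0^3<0$ and $4\pi\epsilon<m(r_0)$. At a first zero of $p_r+\epsilon/r^3$ beyond $r_0$, Eq.~(\ref{ein}) gives $A'>0$. By (\ref{tov}) this function is then strictly decreasing there, which is impossible. Hence $\rho\ge|p_r|>\epsilon/r^3$ for all $r>r_0$, contradicting $M<\infty$.

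It follows that $\omega\ne0$, that $A'>0$ for $r>0$, and that $p_r'\le0$. We take $\omega>0$.

Next, suppose that $\phi'>0$ somewhere. Since $r^2\sqrt{AB}\phi'$ vanishes at the center, there is a point where both $\phi'>0$ and $A(\mu^2+2\Lambda\phi^2)>\omega^2$. By (\ref{kg}) and $A'>0$, both inequalities persist outward, contradicting $\phi\to0$. So $\phi'\le0$. Therefore $\rho=p_r+2V$ is nonincreasing, and $m\ge4\pi r^3\rho/3$.

\subsection{Dimensionless equations}

Let a dot denote $d/d\tau=r\sqrt B\,d/dr$, so that $\tau$ runs over the real line. We define
\begin{gather*}
b=\sqrt B,\quad \nu=\tfrac12\ln\frac{A}{A(0)},\quad \alpha=\dot\nu,\quad k=b-\alpha,\quad \gamma=b+\alpha,\quad Q=-\frac{\dot\phi}{\phi},\\
z=8\pi\phi^2,\quad H=\frac{\omega^2r^2}{A},\quad u_1=\frac{\mu^2A}{\omega^2},\quad u_2=\frac{\Lambda\phi^2A}{\omega^2},\quad u=u_1+u_2,\\
x=zH,\quad y=zQ^2,\quad v=xu,\quad p=x+y-v=8\pi r^2p_r ,
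\end{gather*}
and $z_0=8\pi\phi_0^2$. We have shown that $\alpha>0$, $Q\ge0$ and $p\ge0$ for $r>0$. The field equations become
\begin{gather}
b^2+2\alpha b=1+p,\qquad \dot b=1-v-\gamma b,\qquad \dot\alpha=2x-v-\gamma\alpha,\label{s1}\\
\dot Q=Q^2-\gamma Q+H(1-u_1-2u_2),\label{s2}\\
\dot z=-2Qz,\qquad \dot H=2kH,\qquad \dot u_1=2\alpha u_1,\qquad \dot u_2=2(\alpha-Q)u_2 .\label{s3}
\end{gather}
The equation for $\dot\alpha$ is obtained by differentiating the constraint in (\ref{s1}). The parameters $\mu$, $\Lambda$ and $\omega$ no longer appear, which is why our bounds are uniform. In particular,
\begin{equation}\label{kx}
\dot k=1-2x-\gamma k,\qquad \dot x=2x(k-Q).
\end{equation}
Light rings are the critical points of the null potential $A/r^2=\omega^2/H$. \emph{They are therefore exactly the zeros of $k$.}

Near the center, $x$ and $v$ are of order $r^2$, and
\begin{equation}\label{center}
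\alpha=\tfrac13(2x-v)+O(r^4),\qquad 1-k=\tfrac16(5x-v)+O(r^4).
\end{equation}
The inequality $m\ge4\pi r^3\rho/3$ reads
\begin{equation}\label{dens}
3(1-b^2)\ge x+y+v\ge p .
\end{equation}
Hence $p\to0$, $\alpha\to0$ and $k\to1$ at infinity.

\subsection{Exact inequalities}

Let $\Pi=1-k^2-x$. Eq.~(\ref{kx}) gives $d(H\Pi)/d\tau=H(4\alpha k^2+2xQ)$. Thus $\Pi>0$ for $r>0$, and so $|k|<1$ and $x<1$.

The constraint can be written as $\gamma^2=1+p+\alpha^2$, or as $p=3b^2-2kb-1$. So $p\ge0$ gives $b\ge(k+\sqrt{k^2+3})/3$, while (\ref{dens}) gives $b\le(k+\sqrt{k^2+24})/6$. Using $\sqrt{25-t}\le5-t/10$, we obtain
\begin{equation}\label{ab}
\frac1{\sqrt3}-\frac{2k}3\le\alpha\le\frac56(1-k)-\frac{1-k^2}{60},\qquad 1\le\gamma<3 .
\end{equation}

Two ratios will be useful, namely $\psi=\Pi/\alpha$ and $\beta=\alpha^2/H$. By (\ref{center}), $\psi\to1$ and $\beta\to0$ at the center. Since $2x-v=x+p-y$, we have $\dot\alpha=\alpha(3k+\alpha-\psi)-y$. With $q=Q/\alpha$ this yields
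\begin{equation}\label{psi}
\dot\psi=\psi^2-5k\psi+4k^2-\Pi+2xq+zq^2\Pi,\qquad \dot k=k^2-1+2\alpha(\psi-k).
\end{equation}
The constraint and (\ref{dens}) give $3\alpha b\ge2x-v$, and hence
\begin{equation}\label{beta}
\dot\beta=\frac{2\alpha}{H}(2x-v-2\alpha b)\le\frac43\alpha z .
\end{equation}
Finally, $(d/d\tau+\gamma)(\alpha/2-zQ)=y+x(u_1+3u_2)/2\ge0$. Integrating from the center with the factor $r\sqrt A$, we find
\begin{equation}\label{Qup}
Q\le\frac{\alpha}{2z},\qquad\text{that is,}\qquad \frac{dz}{d\nu}\ge-1 .
\end{equation}

\section{Boson stars without light rings}\label{sec3}

In this section, we prove (i). By (\ref{kx}), $k$ can fall to zero only where $x\ge1/2$, and a large $Q$ limits the growth of $x$. We therefore first derive lower bounds on $Q$ from the fact that the solution extends to infinity. We then construct a barrier.

\subsection{Lower bounds on the decay of the scalar field}\label{decay}

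Let $f(z)$ be smooth and positive, and define
\begin{gather*}
E=fQ-\alpha,\qquad a=\frac{f-2zf_z}{f^2},\qquad W=(f-z)u_1+(2f-z)u_2,\\
\Delta=W-f+2z,\qquad J=\Delta-a\beta .
\end{gather*}
From (\ref{s1})--(\ref{s3}),
\begin{align}
\dot E&=\big[a(fQ+\alpha)-\gamma\big]E-HJ,\label{E}\\
\dot\Delta&=2\alpha W-2Q\big[(2f-z)u_2+z(2-u)+zf_z(u_1+2u_2-1)\big].\label{D}
\end{align}
Suppose that $E\ge0$ at some $r_c\ge0$, which is automatic for $r_c=0$, and that $E<0$ somewhere beyond it. Let $r_1=\inf\{r>r_c:E<0\}$. Multiplying (\ref{E}) by its positive integrating factor, which vanishes at the center, we see two things. There are points arbitrarily close to $r_1$ at which $E<0<J$. From such a point on, $E$ stays negative as long as $J>0$.

If we can show that $\dot J>0$ along this stretch, then $E<0$ and $J\ge\text{const}>0$ hold out to infinity. There $0\le Q<\alpha/f$, so $E$ and its coefficient in (\ref{E}) are bounded, while $H\to\infty$. This gives $\dot E\to-\infty$, a contradiction. Hence $E\ge0$ for all $r\ge r_c$. We use this argument with two choices of $f$.

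\paragraph{First choice.} We claim that
\begin{equation}\label{Qlow}
q\ge\frac{3}{4(1+z)}\quad\text{for all }r>0,\qquad\text{if } z_0\le1 .
\end{equation}
Take $f=\frac43(1+z)$ and $r_c=0$, so that $a=3(1-z)/[4(1+z)^2]\ge0$. On $0\le z\le1$ define
\[
c=\frac{4+11z+10z^2}{(8+5z)(1+z)}\ge\frac12,\qquad n=\frac{9z(3-z)}{8(1+z)^4}\le\frac38,\qquad G=\frac49(1-z)(3+z),
\]
and
\[
S=\frac23(2-z)c-\frac{z}{1+z}-\frac43az-nG .
\]
Expanding, we find
\[
6(8+5z)(1+z)^4S=(32-144z+177z^2)+z^3(259-9z-99z^2-40z^3).
\]
The quadratic has negative discriminant, and the last bracket is positive. So $\epsilon=\min_{[0,1]}S>0$.

We have $\dot G=\frac43zfQ$, so (\ref{beta}) gives $\dot G-\dot\beta\ge\frac43zE$. Thus $\beta\le G$ on $[0,r_1]$. We may therefore start from a point at which $E<0<J$ and $\beta<G+\epsilon$. While $E<0<J$ we have $\Delta>0$, and hence $W>\frac23(2-z)$. The bracket in (\ref{D}) equals $[(8+10z)u_2+zu_1+2z]/3$. Therefore
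\begin{equation}\label{D2}
\dot\Delta\ge2\alpha W-2Q\Big[\frac{8+10z}{8+5z}W+\frac{2z}3\Big]\ge\alpha\Big[cW-\frac z{1+z}\Big].
\end{equation}
Adding $\frac43z(fQ-\alpha)$ to the middle expression gives a lower bound for $d(\Delta+G-\beta)/d\tau$ that is affine in $Q$. It is at least $\frac83\alpha(1-z)$ at $Q=0$, and at least $\alpha S$ at $Q=\alpha/f$. So it is nonnegative, and $\beta<\Delta+G+\epsilon$ along the stretch.

Also, $\dot a=\frac32Qz(3-z)/(1+z)^3\le n\alpha$. Together with (\ref{beta}) and (\ref{D2}), this gives
\[
\frac{\dot J}{\alpha}\ge cW-\frac{z}{1+z}-\frac43az-n\beta\ge(c-n)\Delta+S-n\epsilon>0 ,
\]
which proves (\ref{Qlow}).

\paragraph{Second choice.} The following bound will be needed in Section \ref{sec4}. For each $Z\ge1$ there is a number $z_s\in(0,1)$, depending only on $Z$, with this property. If $z\le Z$ and $5ZQ\ge\alpha$ at $r_c$, then for $r>r_c$
\begin{equation}\label{Qtail}
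q\ge\frac1{5Z},\qquad\text{and}\qquad q\ge0.99\ \text{ wherever } z\le z_s .
\end{equation}

Choose $f$ nondecreasing, with $f=5Z$ for $z\ge10^{-3}$, $f=1.01$ for $z\le z_s$, and $|zf_z|+|z^2f_{zz}|\le\eta$. This is possible for any $\eta>0$ if $z_s$ is small enough. On $[0,Z]$ we then have $f-z\ge1$ and $f-1-3z\ge0.007$. For small $\eta$, $a=1/f+O(\eta)$ lies between $1/(6Z)$ and $1$.

Where $E<0<J$, we have $\beta<6Z\Delta$, $u\le\Delta+f$ and $\dot a=O(\eta)\alpha$. Moreover, $(2f-z)u_2+z(2-u)\le\Delta+f$. Eqs.~(\ref{beta}) and (\ref{D}) now give
\[
\dot J\ge2\alpha\big[(1-1/f)\Delta+f-1-3z\big]-O(\eta)\,\alpha(1+\Delta),
\]
where the implied constant depends only on $Z$. This is positive for small $\eta$, which proves (\ref{Qtail}).

\subsection{The barrier}

Let $z_0\le1$. For $0<k<1$ put $s=\sqrt k$ and
\begin{equation}
\Psi=0.87-1.1s+1.2s^2,\qquad 0<\Psi\le0.97 .
\end{equation}
All decimal coefficients in this subsection are exact. Near the center $\psi>\Psi$, and we show that this persists as long as $k>0$. It suffices to prove $d(\psi-\Psi)/d\tau>0$ at any point where $\psi=\Psi$.

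Using $x=1-k^2-\alpha\psi$, we rewrite (\ref{psi}) as
\begin{gather*}
\dot\psi=\psi^2-5k\psi+3.25k^2+0.75-1.61\alpha\psi+X,\\
X=2x\big(q-\tfrac38\big)+(zq^2-0.14)\Pi .
\end{gather*}
The number $\kappa=3/[4(1+z)]$ lies in $[\frac38,\frac34]$ and satisfies $z\kappa^2=\frac9{64}-(\kappa-\frac38)^2$. At a contact point, (\ref{ab}) gives $\Pi\le\alpha\le\frac56(1-k^2)$, so that $x\ge\Pi/5$. Hence (\ref{Qlow}) implies
\[
X\ge\big(\kappa-\tfrac38\big)\big[2x-\big(\kappa-\tfrac38\big)\Pi\big]\ge0 .
\]
Since $q\ge\frac38$ and $y\ge p-x$, we also have
\begin{equation}\label{T}
X\ge\frac{\psi\,T(\alpha)}{\alpha},\qquad T(\alpha)=p-x-0.14\alpha^2=2.86\alpha^2+(4k+\psi)\alpha-2(1-k^2).
\end{equation}
Substituting $\psi=\Psi$ and the expression (\ref{psi}) for $\dot k$, we obtain
\begin{equation}\label{contact}
s\,\frac{d}{d\tau}(\psi-\Psi)=P_0+\alpha P_1+sX,
\end{equation}
where
\begin{align*}
P_0&=-0.55+2.7069s-1.914s^2-1.052s^3+3.41s^4-2.51s^5,\\
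P_1&=0.957-4.6987s+4.631s^2-2.412s^3 .
\end{align*}
Let $\alpha_-=0.577-0.7k$ and $\alpha_+=0.75-0.7k$. By (\ref{ab}) we have $\alpha\ge\alpha_-$, so two cases remain.

\paragraph{The case $\alpha_-\le\alpha\le\alpha_+$.} Since $X\ge0$, it is enough to show that $P_\pm=P_0+\alpha_\pm P_1$ are positive on $[0,1]$. They are
\begin{align*}
P_-&=0.002189-0.0042499s+0.088187s^2+0.845366s^3+0.1683s^4-0.8216s^5,\\
P_+&=0.16775-0.817125s+0.88935s^2+0.42809s^3+0.1683s^4-0.8216s^5 .
\end{align*}
In $P_-$, the first three terms form a quadratic with negative discriminant, and the last three have a nonnegative sum. For $P_+$ we have the identity
\begin{align*}
P_+={}&(s-0.38)^2(1.107+0.2s-0.457s^2-0.822s^3)\\
&+10^{-4}\big(78.992-46.85s+3.408s^2-5.332s^3+5.8s^4+4s^5\big).
\end{align*}
The cubic is concave on $[0,1]$ and positive at both ends, and the last bracket exceeds $26$. Thus $P_\pm>0$.

\paragraph{The case $\alpha>\alpha_+$.} At a contact point,
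\[
T(\alpha_+)=0.26125-0.825s+0.288s^2+0.77s^3-0.2386s^4 .
\]
This polynomial is convex on $[0,1]$. At $s=0.536$ its value exceeds $6\times10^{-4}$ and its slope lies between $0$ and $5\times10^{-4}$. It lies above its tangent there, so it is positive on $[0,1]$.

At fixed $k$ and $\psi$ we have $\partial_\alpha(T/\alpha)\ge2.86$. So (\ref{T}) gives $X\ge2.86\,\Psi(\alpha-\alpha_+)$, and the right side of (\ref{contact}) is at least
\[
P_++(\alpha-\alpha_+)\big(0.957-2.2105s+1.485s^2+1.02s^3\big).
\]
The quadratic part of the last bracket has negative discriminant, so this is again positive.

\medskip
Hence $\psi>\Psi$ as long as $k>0$. Suppose that $k$ reaches $10^{-5}$ for the first time. There $\psi-k>0.8665$, and (\ref{ab}) gives $\alpha>0.5773$. By (\ref{psi}), $\dot k>2(0.5773)(0.8665)-1>0$, which is impossible. We conclude that
\begin{equation}\label{kmin}
k>10^{-5}\quad\text{everywhere, if } 8\pi\phi_0^2\le1 .
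\end{equation}
This proves (i).

\section{Light rings of boson stars with a large central field}\label{sec4}

In this section, we turn to large $z_0$. The bound (\ref{Qup}) now makes $Q$ small, so that $x$ can exceed $1/2$. We write $\xi=2x-1$.

\subsection{The first pair}\label{first}

Let $\phi_0\ge1/2$, so that $z_0\ge2\pi$. As long as $\nu\le1.75$, Eq.~(\ref{Qup}) gives $z>4.5$ and $Q\le\alpha/9$. We show that $k$ changes sign within this range of $\nu$.

By (\ref{center}), $Y=x-\frac7{12}(1-k^2)$ is positive near the center. At a zero of $Y$ with $\frac18\le k<1$, Eqs.~(\ref{kx}) and (\ref{ab}) give
\[
\tfrac67\dot Y=\tfrac56k(1-k^2)-Q(1-k^2)-2\alpha k^2>\tfrac5{54}(1-k)^2(8k-1)\ge0 .
\]
So $Y>0$ while $k\ge\frac18$. On this stretch,
\[
-\dot k>\tfrac16(1-k^2)+2\alpha k\ge\tfrac15\alpha(1+11k).
\]
Therefore $k$ decreases to $\frac18$, and at that point $\nu\le\frac5{11}\ln\frac{96}{19}<0.74$ and $\xi>\frac{19}{128}$.

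Now let $U=\xi-\ln(1+\xi)$, which exceeds $0.0099$ at that point. While $\xi>0$ and $0\le k\le\frac18$, we have $-\dot k\ge\xi+k$ and $k-Q\ge(59k-5)/54$. Hence
\[
\dot U=2\xi(k-Q)\ge\tfrac1{27}\,\dot k\,\max(5-59k,0).
\]
The total decrease of $U$ is thus at most $25/3186<0.0079$. So $\xi^2/2\ge U>0.002$, and $\xi>0.06$ throughout. The further increase of $\nu$ is at most
\[
\frac56\int_0^{1/8}\frac{dk}{0.06+k}<0.94 .
\]
It follows that $k$ reaches zero at $\nu<1.68$, with $\dot k=-\xi<0$. Since $k\to1$ at infinity, it has a second zero, and $N\ge2$.

\subsection{The envelope}\label{env}

To count all the light rings, we first show that the outer region contains only boundedly many. We need the following fact.

\medskip\noindent
(A) \emph{On a $\tau$-interval of length at most $\tau_*$ on which $z\ge z_*>0$, the number of zeros of $k$ is bounded in terms of $\tau_*$ and $z_*$ alone.}
\medskip

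The proof is a standard argument with polynomial ideals (see \cite{NY}). The variables $(b,\alpha,x,Q,xu_1,xu_2,1/z)$ obey a fixed polynomial system. By (\ref{dens}) and (\ref{ab}), they are bounded in terms of $z_*$. The derivatives $k^{(j)}$ are polynomials in these variables. By Hilbert's basis theorem, $k^{(l)}=\sum_{j<l}c_jk^{(j)}$ for some $l$ and fixed polynomials $c_j$.

If $k$ has $l$ zeros in an interval of length $\delta$, then Rolle's theorem gives $\max|k^{(j)}|\le\delta^{l-j}\max|k^{(l)}|$ there. For $\delta$ small in terms of $z_*$, this forces $k=0$ on the interval. By analyticity $k$ would vanish for all $r>0$, which is false. This proves (A).

\medskip\noindent
(B) \emph{If $1\le z\le Z$ and $5ZQ\ge\alpha$ at some $r_c\ge0$, then the number of light rings with $r\ge r_c$ is bounded in terms of $Z$ alone.}
\medskip

Let $\tau_s$ be the first time at which $z=z_s$. For $\tau\ge\tau_s$ and $0<\psi\le0.87$, Eqs.~(\ref{psi}), (\ref{Qtail}) and (\ref{ab}) give
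\begin{align*}
\dot\psi&\ge\psi^2-(5k+3\alpha)\psi+2.02k^2+1.98\\
&\ge\psi^2-2.45\psi+1.98+(1.97k^2-2.5k\psi)\\
&\ge0.206\psi^2-2.45\psi+1.98>0.004 .
\end{align*}
Hence $\psi\ge0.87$ for all $\tau\ge\tau_s+220$. At a zero of $k$ in that range, $x\le1-0.87/\sqrt3<1/2$.

At any zero with $x<1/2$ we have $\dot k>0$, so two such zeros cannot be consecutive. If there are no zeros with $x\ge1/2$ in $r\ge r_c$, we are done. Otherwise, let $\tau_-$ and $\tau_+$ be the first and last of them. At most two zeros with $r\ge r_c$ lie outside $[\tau_-,\tau_+]$, and $\tau_+\le\tau_s+220$.

The inequality $\gamma=k+2\alpha\ge1$ means that
\begin{equation}\label{time}
d\tau\le\tfrac12\,d\ln H+2\,d\nu .
\end{equation}
We have $H(\tau_-)\ge1/(2Z)$ and $H(\tau_s)\le1/z_s$. By (\ref{Qtail}), $\nu$ increases by at most $\frac52Z\ln(Z/z_s)$ between $r_c$ and $\tau_s$. So $\tau_s-\tau_-$ is bounded above, and so is $\tau_+-\tau_-$.

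Finally, if $\tau_+>\tau_s$, then $\dot H\le2H$ gives $z(\tau_+)\ge1/[2H(\tau_+)]\ge\frac12z_se^{-440}$. Since $z$ is nonincreasing, (A) applies on $[\tau_-,\tau_+]$. This proves (B).

\subsection{The core}\label{core}

We first show that the potential is negligible where $z$ is large, whatever the value of $\Lambda$:
\begin{equation}\label{usmall}
u\le3e^{-z/2}\qquad\text{at every point where } xz\ge3 .
\end{equation}
Let $z_1>3$ be the value of $z$ at such a point. There $\beta=z_1\alpha^2/x\le z_1^2$, because $\alpha\le5/3$. Follow the solution until $\nu$ has increased by $z_1/2$. This is possible by (\ref{Qup}) and $z\to0$, and along the way $z\ge z_1/2$. Hence $d\ln u/d\nu\ge2-1/z\ge1$, and $u$ grows by a factor of at least $e^{z_1/2}$. At the end, (\ref{beta}) gives $\beta\le\frac53z_1^2$. Then $p\ge0$ and (\ref{Qup}) give $u\le1+y/x\le1+\beta/(4z^2)<3$. This proves (\ref{usmall}).

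Solving the constraint gives $\gamma=\Gamma(k,p)$, where $\Gamma(k,p)=\frac13\big(2\sqrt{k^2+3+3p}-k\big)>0$. When $x$ is bounded away from zero and $z$ is large, (\ref{Qup}) and (\ref{usmall}) show that $Q$, $y$ and $v$ are $O(1/z)$. Then (\ref{kx}) becomes
\begin{equation}\label{planar}
\dot k=1-2x-k\,\Gamma(k,x)+O(1/z),\qquad \dot x=2kx+O(1/z).
\end{equation}
Without the error terms, this system describes a static fluid whose pressure equals its density. It is known that regular fluids with a linear equation of state approach a singular self-similar solution \cite{fluid}. What matters here is that this solution, $(k,x)=(0,\frac12)$, lies exactly on the light-ring condition.

For the unperturbed system, $L=k^2+2x-\ln x$ has compact sublevel sets in $x>0$, and $\dot L=-2\Gamma k^2$. By LaSalle's principle, $(0,\frac12)$ attracts every compact subset of $x>0$ uniformly. Near this point we set
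\[
w=k+\frac{i}{\sqrt3}\big(k+\sqrt2\,\xi\big),\qquad \lambda=\frac{-1+i\sqrt3}{\sqrt2}.
\]
Since $\Gamma(0,\frac12)=\sqrt2$, Eq.~(\ref{planar}) gives
\begin{equation}\label{w}
|\dot w-\lambda w|\le C_0\big(|w|^2+1/z\big)\qquad\text{for } |w|\le R_0,\quad z\ge12 .
\end{equation}
Here $C_0$ and $R_0<\frac18$ are absolute constants, and we take $C_0R_0\le\frac1{10}$. We now follow the solution through three stages, for sufficiently large $z_0$.

\paragraph{Approach.} By Section \ref{first}, the solution reaches the compact set $\{k=\frac18,\ \frac12\le x\le1\}$ with $z\ge z_0-1$, before any zero of $k$. By (\ref{Qup}), $|\dot z|\le5/3$. Continuous dependence in (\ref{planar}) shows that the solution then reaches $|w|=R_0$ within a bounded time. By (A), this stage contains $O(1)$ light rings.

\paragraph{Spiral.} While $20C_0/z_0\le|w|\le R_0$ and $z\ge z_0/2$, Eq.~(\ref{w}) gives
\begin{equation}\label{logw}
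\Big|\frac{d\ln w}{d\tau}-\lambda\Big|\le C_0|w|+\frac{2C_0}{z_0|w|}\le\frac15 .
\end{equation}
So $\arg w$ is strictly increasing, and $d\ln|w|/d\tau\le-\frac12$. The stage therefore lasts a time $O(\ln z_0)$, and $z\ge z_0/2$ does hold until $|w|=20C_0/z_0$.

Since $d\tau\le-2\,d\ln|w|$, both error terms in (\ref{logw}) have bounded integrals. Thus $\ln w$ changes by $\lambda$ times the duration, up to $O(1)$. As $\ln|w|$ decreases by $\ln z_0+O(1)$, the angle $\arg w$ increases by $\sqrt3\ln z_0+O(1)$. Hence $k=\operatorname{Re}w$ has
\begin{equation}\label{spiral}
\frac{\sqrt3}{\pi}\ln z_0+O(1)
\end{equation}
zeros in this stage, and all of them are simple.

\paragraph{Slow drift.} From here on, (\ref{w}) and $\dot z\le0$ give $d|zw|/d\tau\le-\frac12|zw|+C_0$. Fix $Z>\max(12,20C_0/R_0)$. Then $|zw|\le20C_0$ and $|w|<R_0$ persist until $z=Z$. The variables $K=zk$, $\Xi=z\xi$ and $\sigma=zQ$ are thus bounded independently of $Z$. By (\ref{s2}), (\ref{kx}) and (\ref{usmall}), they obey
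\[
\dot K=-\Xi-\sqrt2K+O(1/z),\quad \dot\Xi=2(K-\sigma)+O(1/z),\quad \dot\sigma=\tfrac12-\sqrt2\,\sigma+O(1/z).
\]
The linear system has eigenvalues $\lambda$, $\bar\lambda$ and $-\sqrt2$, and its equilibrium has $K=\sigma=1/(2\sqrt2)$. We take $Z$ to be a sufficiently large absolute constant, and $z_0$ much larger than $Z$. After a bounded time, $K$ and $\sigma$ then stay above $0.3$ until $z=Z$.

That bounded time contains $O(1)$ light rings by (A), and the rest of the stage contains none. At $z=Z$ we have $k>0$, and so $5ZQ=5\sigma>1>\alpha$. By (B), the remainder of the star contains $O(1)$ light rings.

\medskip
Therefore (\ref{spiral}) is the total number of light rings when $z_0$ exceeds an absolute constant $Z_1$. For $1<z_0\le Z_1$, statement (B) with $r_c=0$ bounds $N$. For $z_0\le1$ we have $N=0$. Since $z_0=8\pi\phi_0^2$, the first estimate in (\ref{main}) follows.

\subsection{Stars with arbitrarily many light rings}

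The estimates above hold for any ground state. For $\Lambda=0$ they can be combined with a published existence theorem. Bizo\'n and Wasserman proved that, for each $u(0)\in(0,1)$, there is a ground state with $\omega<\mu$ (Theorem 2.1 and Proposition 6.1 of \cite{BW}). We check that $z_0\to\infty$ as $u(0)\to0$.

Suppose that $z_0\le Z$, with $Z\ge1$, and that $u(0)<\frac14$. Let $\tau_1$ be the time at which $u=u(0)e^{2\nu}$ equals $\frac14$. Since $\alpha\le5/3$, we have $u\le\frac12$ up to $\tau_1+\frac15$. In that range $\dot Q\ge Q^2-3Q+H/2$, and $|\dot H|\le2H$. A large value of $H$ at any $\tau\le\tau_1$ would make $Q$ blow up within a time $\frac15$. So $H\le C_1$ for $\tau\le\tau_1$, with $C_1$ absolute.

Using $\dot\alpha\le2x-\alpha$, (\ref{time}) and (\ref{Qtail}), and integrating from the center to $\tau_1$, we get
\[
\nu(\tau_1)\le2\int x\,d\tau\le\int z\,dH+4\int zH\,d\nu\le C_1Z+10C_1Z^2 .
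\]
Hence $u(0)=\frac14e^{-2\nu(\tau_1)}$ is bounded below in terms of $Z$, as claimed. Thus ground states with arbitrarily many light rings exist.

\section{Thin disk images in comparison with the Schwarzschild black hole}\label{sec5}

In this section, we apply the results to a transparent equatorial disk. Let $h=r/\sqrt A$, so that $\dot h=kh$. Along a ray with impact parameter $\ell$, the angle in the orbital plane satisfies
\begin{equation}\label{ray}
\Big|\frac{d\varphi}{d\tau}\Big|=\frac{\ell}{\sqrt{h^2-\ell^2}} .
\end{equation}
Unless the ray lies in the disk plane, its successive crossings of that plane are separated by $\pi$.

First let $8\pi\phi_0^2\le1$. With the substitution $\cos\vartheta=\ell/h$ used in \cite{Fan}, the total angle swept by a ray is $2\int_0^{\pi/2}d\vartheta/k$. By (\ref{kmin}) this is less than $10^5\pi$. So the number of disk crossings has one finite bound for all these stars, all inclinations and all emission profiles. Moreover, the squared local speed of a circular geodesic is $\alpha/b<1$. The Keplerian flow assumed in \cite{Li} is therefore timelike down to the center.

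Next consider a star with light rings. A critical curve is a circle of impact parameters whose rays come from infinity and spiral onto a light ring $r_a$. This occurs precisely when $h>h(r_a)$ for all $r>r_a$. In particular, $k$ must be positive just outside $r_a$. In a general metric this local condition is not sufficient, since an inner peak of the potential may be hidden by a higher outer one; see \cite{Olmo} for images with several critical curves.

For boson stars, no such hiding is possible. Suppose that $k(r_a)=0$ and that $k>0$ just outside $r_a$. Let $H_a=H(r_a)$ and define
\[
\mathcal E=k^2+2z(H-H_a)-\ln(H/H_a).
\]
Then $\mathcal E(r_a)=0$, and (\ref{s3}) and (\ref{kx}) give
\begin{equation}
\dot{\mathcal E}=-2\gamma k^2-4zQ\,(H-H_a).
\end{equation}
If $H$ returned to $H_a$, then at the first return we would have $k^2=\mathcal E<0$. Hence $H>H_a$ for all $r>r_a$. Every light ring of this type thus gives its own critical curve, and the radii of these curves increase with $r_a$.

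The outermost light ring is always of this type, so $N_c\ge1$ for $\phi_0\ge1/2$. In the spiral stage of Section \ref{core}, every second zero is of this type. There are only $O(1)$ other zeros, so $N_c=N/2+O(1)$. This completes the proof of (ii) and (iii).

Finally, $h-h(r_a)$ vanishes at least quadratically at $r_a$. By (\ref{ray}), the swept angle therefore tends to infinity as $\ell$ decreases to $h(r_a)$, and it is continuous just above that value. A distant face-on observer thus sees infinitely many images of any emitting circle with $r>r_a$, accumulating on that critical curve.

The Schwarzschild black hole has exactly one such sequence, at $\ell=3\sqrt3M$. A massive boson star has none if $8\pi\phi_0^2\le1$, at least one if $\phi_0\ge1/2$, and more than one when $\phi_0$ is large enough.

\section{Conclusions and discussions}\label{sec6}

In this paper, we have determined how the light rings of massive boson stars depend on the central field, uniformly in the scalar mass and the repulsive coupling. For $\phi_0\le1/\sqrt{8\pi}$, global regularity forces the field to decay fast enough to exclude light rings. This proves the absence of photon rings reported in \cite{Li}, without metric fitting, and extends it to all $\Lambda\ge0$ and to a larger range of $\phi_0$.

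For $\phi_0\ge1/2$, light rings are unavoidable. At larger $\phi_0$ the core oscillates about the light-ring condition, and the number of light rings grows as $(2\sqrt3/\pi)\ln\phi_0$. Half of them, up to a bounded error, give distinct critical curves. So the lack of a photon ring is a property of the sub-Planckian stars, and it does not extend to the whole model.

These results have several limitations. We have confined the onset of light rings to $0.199<\phi_0\le0.5$, but have not located it exactly. The constant in (\ref{kmin}) is very conservative, and it does not reproduce the five rings seen numerically. For $\Lambda>0$ we have not proved existence; our statements apply to every ground state that exists. The stars in (ii) have trans-Planckian central fields and are expected to be radially unstable, like those evolved in \cite{Cunha}. We therefore do not propose them as astrophysical sources. It would be interesting to find the sharp crossing number in the sub-Planckian range, and to extend the estimates to rotating stars.

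\end{document}
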